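\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lfin}{\mathcal L_{\mathrm{fin}}}
\newcommand{\Linf}{\mathcal L_{\infty}}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Local systems and determinant formulas]{Local systems and
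noncommutative determinant formulas for affine oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the determinant formulas of Varchenko and Lam from scalar
weights to local systems of any rank, on any affine oriented matroid.
The determinant of the bounded block of the inverse Varchenko matrix
is a ratio of characteristic polynomials of local monodromies,
although these monodromies need not commute. For nonresonant systems
the formula holds in $K_1$ of an arbitrary ring. It is one of a
family of such formulas, one for each flat. The proof factors the
Varchenko matrix into block triangular matrices and filters a complex
of faces at infinity. In rank one, it removes the realizability
hypothesis from both determinant theorems of Eberhardt and Mautner.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Varchenko matrix of a local system}
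Let $(\M,0)$ be an affine oriented matroid of rank $r+1$ on a ground
set $E$, with underlying matroid $M$. The main example is an
essential arrangement of affine hyperplanes in $\mathbb R^r$, with
$0\in E$ labelling the hyperplane at infinity. Write $\cF$ for the
set of chambers and $\cB\subseteq\cF$ for the bounded ones. For sign
vectors $P,Q$ without zeros, $\Sep(P,Q)$ is the set of coordinates
where they differ, and $P^J$ is obtained from $P$ by reversing the
signs in $J$. Fix a ring $\Lambda$, which may be noncommutative.

\begin{definition}\label{def:taut}
A \emph{taut system} $\rho$ on a set $\cS$ of topes consists of right
$\Lambda$-modules $L_P$ and homomorphisms $\rho(Q,P):L_P\to L_Q$, for
$P,Q\in\cS$, such that $\rho(P,P)=1$ and
\begin{equation}\label{eq:taut}
 \rho(R,Q)\rho(Q,P)=\rho(R,P)
 \qquad\text{if }\Sep(P,Q)\cap\Sep(Q,R)=\varnothing.
\end{equation}
It is a \emph{local system} if all $\rho(Q,P)$ are invertible, and
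\emph{finite} if all $L_P$ are finitely generated projective.
\end{definition}

For a real arrangement, a local system on the complexified complement
gives a local system on $\cF$ by transport along minimal positive
paths. Every local system on $\cF$ arises in this way
\cite{Deligne,Salvetti}.

\begin{definition}
The \emph{Varchenko matrix} of $\rho$ is the endomorphism
\[
 V_\rho=\bigl(\rho(Q,P)\bigr)_{Q,P\in\cS}
 \qquad\text{of}\qquad\bigoplus_{P\in\cS}L_P.
\]
If $P,P^J\in\cS$, the \emph{twist} $T(P,J)$ is the endomorphism
$\rho(P,P^J)\rho(P^J,P)$ of $L_P$.
\end{definition}

For a block matrix $X$, we write $X^{\cB}$ for the principal
submatrix indexed by $\cB$. The scalar weights
$\rho(Q,P)=b_{\Sep(P,Q)}$, where $b_J=\prod_{i\in J}b_i$, give the
matrix $V_b$ of \cite{Varchenko}. In this case
$(-1)^r(V_b^{-1})^{\cB}$ is Lam's Betti intersection matrix
\cite{Lam}. Lam conjectured a product formula for its determinant,
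and Eberhardt and Mautner proved it for real arrangements \cite{EM}.
Our main theorems show that the formula needs neither scalar weights
nor realizability.

\subsection{Determinant formulas}
For a flat $F$ of $M$, let $M^F$ be the restriction and $M_F$ the
contraction. Put $w_F=\beta(M^F)\beta(M_F)$, where $\beta$ is Crapo's
invariant. Let $\Lfin$ be the set of nonempty flats not containing
$0$, and $\Linf$ the set of flats $F\ne E$ containing $0$. For
$F\in\Lfin$, let $n_F$ be the number of affine faces with zero set
$F$.

Let $\rho$ be a local system on $\cF$. Given $F\in\Lfin\cup\Linf$,
choose $P\in\cF$ with a face, possibly at infinity, whose zero set is
$F$. Define the \emph{local monodromy}
\[
 T_F=\begin{cases}T(P,F),&F\in\Lfin,\\
                  T(P,E\setminus F),&F\in\Linf.\end{cases}
\]
By Lemma~\ref{lem:conjugate}, different choices give conjugate
operators. For scalar weights, $T_F$ is $b_F^2$ or
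$b_{E\setminus F}^2$, respectively.

\begin{theorem}\label{thm:det}
Let $\rho$ be a finite local system on the chambers of an affine
oriented matroid, over a commutative ring. Then
\begin{equation}\label{eq:detV}
 \det V_\rho=\prod_{F\in\Lfin}\det(1-T_F)^{\beta(M^F)n_F}.
\end{equation}
If this is a unit, then
\begin{equation}\label{eq:detB}
 \det\bigl((V_\rho^{-1})^{\cB}\bigr)
 =\frac{\displaystyle\prod_{F\in\Linf}\det(1-T_F)^{w_F}}
       {\displaystyle\prod_{F\in\Lfin}\det(1-T_F)^{w_F}}.
\end{equation}
\end{theorem}

Over a general ring, the determinant of an automorphism $X$ is
replaced by its class $[X]\in K_1(\Lambda)$. We call $\rho$
\emph{nonresonant} if $1-T$ is invertible for the finitely many
twists $T$ listed in Definition~\ref{def:nonresonant}.

\begin{theorem}\label{thm:K1}
Let $\rho$ be a finite nonresonant local system on $\cF$, over any
ring. Then $V_\rho$ and $(V_\rho^{-1})^{\cB}$ are invertible, and
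\[
 \bigl[(V_\rho^{-1})^{\cB}\bigr]
 =\sum_{F\in\Linf}w_F[1-T_F]-\sum_{F\in\Lfin}w_F[1-T_F]
 \qquad\text{in }K_1(\Lambda).
\]
\end{theorem}

Both theorems follow from Theorems~\ref{thm:varchenko} and
\ref{thm:minors}. Those results allow noninvertible maps $\rho(Q,P)$.
The second also replaces the hyperplane at infinity by a flat of any
codimension.

Taking scalar weights settles the problem raised in
\cite[Section 1.4(2)]{EM}.

\begin{corollary}\label{cor:conjectures}
For every affine oriented matroid,
\[
 \det\bigl((V_b^{-1})^{\cB}\bigr)
 =\prod_{F\in\Linf}(1-b_{E\setminus F}^2)^{w_F}
  \prod_{F\in\Lfin}(1-b_F^2)^{-w_F}.
\]
\end{corollary}

This is \cite[Conjecture 8.10]{Lam}, in the normalization of
\cite{EM}. Eberhardt and Mautner show in \cite[Section 7]{EM} that it
implies their formula for the determinant of the $q$-intersection
matrix. That formula therefore holds for all normal crossing affine
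oriented matroids.

\subsection{Factorization and gate complexes}
The proof in \cite{EM} evaluates period determinants of rank one
connections. Ours takes place on the face poset. Its first ingredient
holds without any finiteness or invertibility assumption.

\begin{theorem}\label{thm:factorization}
For any taut system on $\cF$, the matrix $V_\rho$ is a product of
$|E|$ explicit matrices. Each factor is block triangular for a
suitable order of $\cF$. Its diagonal blocks are identities or have
the form
\[
 \begin{pmatrix}1&\epsilon\rho(P,P^F)\\
                \epsilon\rho(P^F,P)&1\end{pmatrix},
 \qquad\epsilon=\pm1,
\]
where $F\in\Lfin$ is the zero set of a face of $P$ and $M^F$ is
connected. In particular, $V_\rho$ is invertible if $1-T(P,F)$ is
invertible for all such $P$ and $F$.
\end{theorem}

The second ingredient is a complex indexed by the faces at infinity,
whose differential moves a chamber to the nearest chamber containing
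a given face. We filter it by the span of the recession cone of the
chamber. The piece belonging to $F\in\Linf$ consists of $\beta(M^F)$
twisted Salvetti complexes of the contraction $\M_F$, and each of
these has Reidemeister torsion $\beta(M_F)[1-T_F]$. This accounts for
the numerator of \eqref{eq:detB} and for its exponents.

Theorem~\ref{thm:factorization} also has two short applications to
modules of infinite rank. Corollary~\ref{cor:positive} extends the
strict positivity theorem of Bo\.zejko and Speicher \cite{BS} from
finite Coxeter groups to oriented matroids.
Corollary~\ref{cor:homology} computes twisted homology over any ring.

\begin{remark}
For scalar weights, factoring the Varchenko matrix one hyperplane at
a time is due to Denham and Hanlon \cite{DH}. Hochst\"attler and
Welker extended this to oriented matroids \cite{HW}. Our use of gates
and Euler relations follows Aguiar and Mahajan \cite{AM}. For braid
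arrangements, factorizations in group rings appear in
\cite{Zagier,DKKT}. Comparing a complex of gate maps with a complex of
projections is modelled on the map $j_!\to j_*$ in the description of
perverse sheaves by Kapranov and Schechtman \cite{KS}. Reidemeister
torsion was used to study determinants of intersection forms on
infinite cyclic covers of hypersurface complements in \cite{CF,LM}.
The contribution here is the operator-valued factorization for
arbitrary oriented matroids, and the filtration that evaluates the
bounded block.
\end{remark}

\subsection{Outlook}
Three questions are not answered here.

(1) Over a commutative ring, \eqref{eq:detB} holds whenever its left
side is defined. Over a noncommutative ring we assume more. Does
Theorem~\ref{thm:K1} hold as soon as $V_\rho$ and the operators
$1-T_F$ with $w_F\ne0$ are invertible?

(2) The factorization depends on an order of $E$. It therefore does
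not give the determinants on isotypic components when a finite group
acts on $\M$.

(3) The $q$-intersection matrix is a graded Euler form attached to the
core of a hypertoric variety. We have not obtained a corresponding
determinant formula for general conical symplectic resolutions.

\subsection{Structure}
Section~\ref{sec:background} sets up oriented matroids, twists and
$K_1$. Section~\ref{sec:comb} contains two combinatorial lemmas.
Section~\ref{sec:factor} factors the Varchenko matrix and computes
its class. Section~\ref{sec:gate} introduces gate complexes and proves
the general formula for principal submatrices.
Section~\ref{sec:proofs} deduces Theorems~\ref{thm:det}
and~\ref{thm:K1}.

\section{Oriented matroids and taut systems}\label{sec:background}

\subsection{Conventions}
Our reference is \cite{OM}. Oriented matroids have no loops, but may
have parallel elements. For a covector $G$ of $\M$, put
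\[
 z(G)=\{i\in E\mid G(i)=0\},\qquad c(G)=\rk_Mz(G),\qquad
 \hgt G=\rk M-c(G).
\]
The sets $z(G)$ are the flats of $M$. We write $G\le H$, and call $G$
a \emph{face} of $H$, if $G(i)\in\{0,H(i)\}$ for all $i$. The zero
covector $\zero$ counts as a face. The composition $G\circ H$ agrees
with $G$ outside $z(G)$ and with $H$ on $z(G)$. It is again a
covector. \emph{Topes} are the covectors without zeros.

If $z(G)=F$, restriction to $F$ identifies the covectors $H\ge G$ with
those of $\M^F$. The covectors vanishing on $F$ are those of $\M_F$.
We use three standard facts.
\begin{enumerate}
\item[(O1)] The nonzero covectors form the face poset of a regular
cell decomposition of a sphere, in which $G$ has dimension
$\hgt G-1$. The M\"obius function of the covector poset is
$\mu(G,H)=(-1)^{c(G)-c(H)}$
\cite[Theorem 4.3.3 and Corollary 4.3.8]{OM}.
\item[(O2)] If $Q\ne\pm R$ are topes, the poset
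$\{H\mid\zero<H<R,\ z(H)\subseteq\Sep(Q,R)\}$ is contractible
\cite[Lemma 4.3.11]{OM}.
\item[(O3)] For $e\in E$, exactly $\beta(M)$ topes $P$ satisfy
$P(e)=+$ and have no nonzero face vanishing at $e$
\cite[Section 4.6]{OM}.
\end{enumerate}
Recall also that $\beta(\varnothing)=0$, and that a nonempty loopless
matroid has $\beta\ne0$ exactly when it is connected.

In an affine oriented matroid, the \emph{affine faces} are the
covectors with $G(0)=+$, and the \emph{chambers} are the topes among
them. An affine face is \emph{bounded} if it has no nonzero face
vanishing at $0$.

\subsection{Extension by zero}
A taut system on $\cF$ extends to all topes by putting $L_P=0$ when
$P(0)=-$. Relation \eqref{eq:taut} still holds: if $P,R\in\cF$ and
the two separation sets are disjoint, then $Q\in\cF$. The Varchenko
matrix is unchanged, and $T(P,J)=0$ if $0\in J$. Unless stated
otherwise, taut systems will from now on be defined on all topes of
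an oriented matroid $\M$.

If $P\ge G$ and $Q$ are topes, then $\Sep(P,G\circ Q)\subseteq z(G)$,
while $\Sep(G\circ Q,Q)$ avoids $z(G)$. This gives the \emph{gate
relations}
\begin{equation}\label{eq:gate}
 \rho(Q,P)=\rho(Q,G\circ Q)\rho(G\circ Q,P),\qquad
 \rho(P,Q)=\rho(P,G\circ Q)\rho(G\circ Q,Q).
\end{equation}
Let $V_G$ be the principal submatrix of $V=V_\rho$ on the topes
$P\ge G$. It is the Varchenko matrix of a taut system on $\M^{z(G)}$.

\subsection{Twists}
\begin{lemma}\label{lem:twists}
Let $P,Q,P^J,Q^J$ be topes, and put $S=\Sep(P,Q)$ and $X=\rho(Q,P)$.
\begin{enumerate}
\item[(a)] If $S\subseteq J$, there is a map $Y$ with $T(P,J)=YX$ and
$T(Q,J)=XY$.
\item[(b)] If $S\subseteq J$ or $S\cap J=\varnothing$, then
$XT(P,J)=T(Q,J)X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $S\subseteq J$, so that
$\Sep(Q,P^J)=\Sep(Q^J,P)=J\setminus S$. Put
$Y=\rho(P,P^J)\rho(P^J,Q)$. Then \eqref{eq:taut} gives $YX=T(P,J)$ and
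\[
 XY=\rho(Q,P)\rho(P,Q^J)\,\rho(Q^J,P^J)\rho(P^J,Q)
   =\rho(Q,Q^J)\rho(Q^J,Q).
\]
This proves (a) and the first case of (b). If $S\cap J=\varnothing$,
then \eqref{eq:taut} gives
\[
 X\rho(P,P^J)=\rho(Q,Q^J)\rho(Q^J,P^J),\qquad
 \rho(Q^J,P^J)\rho(P^J,P)=\rho(Q^J,Q)X.
\]
Together these prove the second case.
\end{proof}

\begin{lemma}\label{lem:conjugate}
For a local system on $\cF$, the operator $T_F$ is independent of
choices up to conjugation by an isomorphism.
\end{lemma}
\begin{proof}
Let $P\ge G$ and $P'\ge G'$ be chambers with $z(G)=z(G')=F$. Then
$P''=G\circ P'$ is a chamber with face $G$. We have
$\Sep(P,P'')\subseteq F$ and $\Sep(P'',P')\cap F=\varnothing$. Apply
Lemma~\ref{lem:twists}(b) twice, with $J=F$ or $J=E\setminus F$.
\end{proof}

If $G<H\le P$ and $J=z(G)\setminus z(H)$, then
$P^J=G\circ(-H)\circ P$ is a tope.

\begin{definition}\label{def:nonresonant}
A taut system is \emph{nonresonant} if $1-T(P,z(G)\setminus z(H))$ is
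invertible for every tope $P$ and all faces $G<H\le P$. A system on
$\cF$ is nonresonant if its extension by zero is.
\end{definition}

For a central variable $t$, define a new taut system by
\begin{equation}\label{eq:rescale}
 \rho_t(Q,P)=t^{|\Sep(P,Q)|}\rho(Q,P).
\end{equation}
Its twists are $t^{2|J|}T(P,J)$. If $\rho$ is finite, then $\rho_t$ is
therefore a finite nonresonant system over $\Lambda[[t]]$.

\subsection{Determinants over a ring}
The group $K_1(\Lambda)$ is generated by the classes $[X]$ of
automorphisms of finitely generated projective modules. The class is
additive under composition and along short exact sequences. In
particular, a block triangular matrix with invertible diagonal blocks
has the sum of their classes. For commutative $\Lambda$, the
determinant is a homomorphism $K_1(\Lambda)\to\Lambda^\times$.

Block elimination gives two further rules. First, $1-XY$ is invertible
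if and only if $1-YX$ is, and then
\begin{equation}\label{eq:two}
 [1-XY]=\left[\begin{pmatrix}1&X\\Y&1\end{pmatrix}\right]=[1-YX].
\end{equation}
Second, let $X$ be indexed by $\cU\sqcup\cB$, and suppose that $X$ and
$X^{\cU}$ are invertible. Then $(X^{-1})^{\cB}$ is the inverse of the
Schur complement of $X^{\cU}$, so
\begin{equation}\label{eq:jacobi}
 [(X^{-1})^{\cB}]=[X^{\cU}]-[X].
\end{equation}

Let $\rho$ be finite and nonresonant. For a covector $G$ which is not
a tope, put
\[
 \sigma(G)=\beta(M^{z(G)})\,[1-T(P,z(G))],
\]
where $P\ge G$ is any tope. By Lemma~\ref{lem:twists}(a) and
\eqref{eq:two}, this does not depend on $P$. For a tope $G$, put
$\sigma(G)=0$.

\section{Combinatorial lemmas}\label{sec:comb}

\subsection{Euler relations}
For a convex cone, the first lemma says that the part of the boundary
visible from an outside point has Euler characteristic one.

\begin{lemma}\label{lem:euler}
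Let $Q,R$ be topes, $S=\Sep(Q,R)$ and $G\le R$. Then
\begin{align}
 \sum_{\substack{G\le H\le R\\z(H)\subseteq S}}(-1)^{c(H)}
 &=\begin{cases}1,&z(G)\cap S=\varnothing,\\0,&\text{otherwise},\end{cases}
 \label{eq:E1}\\
 \sum_{\substack{G\le H\le R\\z(H)\cap S=\varnothing}}(-1)^{c(H)}
 &=\begin{cases}1,&z(G)\subseteq S,\\0,&\text{otherwise}.\end{cases}
 \label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
Replacing $Q$ by $-Q$ interchanges the two statements, so we prove
\eqref{eq:E1}. After passing to $\M^{z(G)}$, we may assume $G=\zero$.
By (O1), the summand is $\mu(H,R)$.

If $Q=R$, the only term is $H=R$. If $Q=-R\ne R$, the sum runs over
the whole interval $[\zero,R]$ and vanishes. Otherwise it runs over
$R$ and the poset in (O2), which is an upper set in the open interval
$(\zero,R)$. By Philip Hall's theorem, the sum is minus the reduced
Euler characteristic of that poset. This is zero.
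\end{proof}

\subsection{Recession flats}
Fix $Z\subseteq E$. For a covector $H$, let $H_Z$ be the largest face
of $H$ vanishing on $Z$. It is the composition of all such faces. For
a tope $P$, put $f(P)=z(P_Z)$, and define
\[
 \cB_Z(\M)=\{P\mid P_Z=\zero\},\qquad
 \cU_Z(\M)=\{P\mid P_Z\ne\zero\}.
\]
For an affine arrangement and $Z=\{0\}$, the face $P_Z$ is the
recession cone of the chamber $P$.

\begin{lemma}\label{lem:recession}
\leavevmode
\begin{enumerate}
\item[(a)] If $P,Q$ are topes and $Q$ agrees on $f(P)$ with $P$ or
with $-P$, then $f(Q)\supseteq f(P)$.
\item[(b)] Let $F\supseteq Z$ be a flat. The map
$P\mapsto(P|_{E\setminus F},P|_F)$ is a bijection from the topes with
$f(P)=F$ to the pairs $(K,B)$, where $K$ is a tope of $\M_F$ and
$B\in\cB_Z(\M^F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $Q=\epsilon P$ on $f(P)$, with $\epsilon=\pm1$. The
covector $P_Z\circ(\epsilon Q_Z)$ is a face of $P$ vanishing on $Z$,
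so it equals $P_Z$. Hence $Q_Z$ vanishes on $f(P)$.

(b) The covectors $G$ with $z(G)=F$ correspond to the topes $K$ of
$\M_F$. The topes $P\ge G$ correspond to the topes $B$ of $\M^F$, and
the interval $[G,P]$ corresponds to the faces of $B$. Since
$P_Z\ge G$, we have $P_Z=G$ exactly when $B_Z=\zero$.
\end{proof}

\section{Factorization of the Varchenko matrix}\label{sec:factor}

\subsection{Cutting along one element}
For $e\in E$, let $\rho^e$ be obtained from $\rho$ by replacing
$\rho(Q,P)$ with zero whenever $e\in\Sep(P,Q)$. This is again a taut
system. Define a block matrix $K_e$ by
\[
 K_e(Q,R)=\kappa_e(Q,R)\rho(Q,R),\qquad
 \kappa_e(Q,R)=-\sum_{\substack{H\le R\\e\in z(H)\subseteq\Sep(Q,R)}}
 (-1)^{c(H)}.
\]

\begin{proposition}\label{prop:cut}
For every taut system, $V_\rho=(1+K_e)V_{\rho^e}$.
\end{proposition}
\begin{proof}
We prove the identity for $\rho_t$. Both sides are polynomial in $t$,
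so we may then set $t=1$. Work with matrices whose entries are power
series in $t$ with coefficients in the groups $\Hom(L_P,L_Q)$, and
drop the subscript $t$. Every $V_G$ is now invertible, since its
constant term is the identity.

Fix a tope $R$. For $G\le R$, let $x_G$ be the column of $V_G^{-1}$
indexed by $R$, extended by zero to all topes. By \eqref{eq:gate},
\begin{equation}\label{eq:column}
 (Vx_G)(Q)=\rho(Q,G\circ Q)\,(V_Gx_G)(G\circ Q)
 =\begin{cases}\rho(Q,R),&G\circ Q=R,\\0,&\text{otherwise}.\end{cases}
\end{equation}
Here $G\circ Q=R$ means that $z(G)\cap\Sep(Q,R)=\varnothing$. Consider
the column
\[
 x=\sum_{\substack{H\le R\\H(e)\ne0}}(-1)^{c(H)}
   \sum_{H\le G\le R}(-1)^{c(G)}x_G.
\]
It is supported on the topes $P$ with $P(e)=R(e)$. Apply
\eqref{eq:E2} to the inner sum, and then \eqref{eq:E1} with the zero
face. We obtain
\[
 (Vx)(Q)=\sum_{\substack{H\le R,\ H(e)\ne0\\z(H)\subseteq\Sep(Q,R)}}
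 (-1)^{c(H)}\rho(Q,R)
 =\bigl(\delta_{QR}+\kappa_e(Q,R)\bigr)\rho(Q,R).
\]

Let $X$ be the matrix with these columns, so that $VX=1+K_e$. Split
the topes according to their sign at $e$. Then $X$ is block diagonal,
$K_e$ has zero diagonal blocks, and the block diagonal part of $V$ is
$V_{\rho^e}$. Comparing diagonal blocks gives $V_{\rho^e}X=1$. Hence
$X=V_{\rho^e}^{-1}$ and $V=(1+K_e)V_{\rho^e}$.
\end{proof}

\begin{proposition}\label{prop:triangular}
Take $Z=\{e\}$. The matrix $1+K_e$ is block triangular with respect to
inclusion of the flats $f(R)$. Its diagonal part is the direct sum,
over the topes $R$ with $R(e)=+$, of
\[
 \begin{pmatrix}1&\epsilon\rho(R,R^F)\\
                \epsilon\rho(R^F,R)&1\end{pmatrix},
 \qquad F=f(R),\quad\epsilon=-(-1)^{\rk F}.
\]
For each covector $G$ with $G(e)=0$, exactly $\beta(M^{z(G)})$ of these
topes have $R_Z=G$.
\end{proposition}
\begin{proof}
Put $F=f(R)$. Every face $H$ in the definition of $\kappa_e(Q,R)$
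satisfies $H\le R_Z$, so $z(H)\supseteq F$. Thus $\kappa_e(Q,R)\ne0$
forces $Q=-R$ on $F$. Lemma~\ref{lem:recession}(a) then gives
$f(Q)\supseteq F$, which proves triangularity.

Suppose that $Q=-R$ on $F$ and $f(Q)=F$. Then $Q_Z$ and $R_Z$ are topes
of $\M_F$. Passing to $\M_F$ lowers $c(H)$ by $\rk F$. Applying
\eqref{eq:E1} there, with the zero face, shows that $\kappa_e(Q,R)$
equals $\epsilon$ if $Q_Z=R_Z$, and is zero otherwise. The first case
means $Q=R^F$. By Lemma~\ref{lem:recession}(b), $R\mapsto R^F$ is an
involution on the topes with $f(R)=F$. It changes the sign at $e$, so
the diagonal part is as stated.

The count follows from Lemma~\ref{lem:recession}(b) and from (O3) for
$\M^{z(G)}$.
\end{proof}

\subsection{The class of the Varchenko matrix}
\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
Order $E$ and apply Proposition~\ref{prop:cut} to each element in
turn. After the last step, all maps between distinct topes are zero,
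and the Varchenko matrix is the identity. This writes $V_\rho$ as a
product of $|E|$ matrices of the kind described in
Proposition~\ref{prop:triangular}.

A diagonal block is the identity if $F$ contains an element treated
earlier. Otherwise its entries are those of the original system. Only
flats with $\beta(M^F)\ne0$ occur. For a system extended by zero, the
blocks with $0\in F$ are identities as well. Invertibility follows
from block elimination, as in \eqref{eq:two}.
\end{proof}

This argument applies to every taut system on all topes. It shows
that $V_\rho$ is invertible if $1-T(P,z(G))$ is invertible whenever
$G<P$ and $M^{z(G)}$ is connected.

\begin{theorem}\label{thm:varchenko}
Let $\rho$ be a finite nonresonant taut system. For every covector
$G$, the matrix $V_G$ is invertible and
\[
 [V_G]=\sum_{H\ge G}\sigma(H).
\]
\end{theorem}
\begin{proof}
Passing to $\M^{z(G)}$ reduces to $G=\zero$. By
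Proposition~\ref{prop:triangular} and \eqref{eq:two}, the matrix
$1+K_e$ is invertible and
\[
 [1+K_e]=\sum_{H(e)=0}\sigma(H).
\]
The system $\rho^e$ is again nonresonant. Its invariant $\sigma(H)$ is
zero if $H(e)=0$, and is unchanged otherwise. Applying
Proposition~\ref{prop:cut} to the elements of $E$ in turn therefore
collects each $\sigma(H)$ exactly once.
\end{proof}

\begin{corollary}\label{cor:positive}
Let $\rho$ be a taut system of Hilbert spaces and bounded operators.
Suppose that $\rho(P,Q)=\rho(Q,P)^*$ and $\|\rho(Q,P)\|<1$ for
$P\ne Q$. Then $V_\rho$ is positive and invertible.
\end{corollary}
\begin{proof}
For $0\le t\le1$, the twists of $\rho_t$ with $J\ne\varnothing$ have
norm less than one. So $V_{\rho_t}$ is a continuous path of invertible
self-adjoint operators from $1$ to $V_\rho$.
\end{proof}

For a finite Coxeter group, let $A_s$ be self-adjoint strict
contractions satisfying the braid relations. Define $A_w$ using a
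reduced word, and put $\rho(u,w)=A_{u^{-1}w}$. Restricting $V_\rho$ to
constant vectors shows that $\sum_wA_w$ is strictly positive, as
proved in \cite{BS}.

\begin{example}\label{ex:line}
Take two points on a line, with chambers $P_-,P,P_+$ in this order.
Let $T_1,T_2$ be the twists on $L_P$ around the two points $G_1,G_2$.
By \eqref{eq:column}, the column of $V^{-1}$ indexed by $P$ is
$x_{G_1}+x_{G_2}-x_P$. Hence
\[
 (V^{-1})^{\cB}=(1-T_1)^{-1}+(1-T_2)^{-1}-1
 =(1-T_1)^{-1}(1-T_1T_2)(1-T_2)^{-1}.
\]
The twist at infinity is $T_{\{0\}}=\rho(P_-,P)T_2\rho(P,P_-)$, so
\eqref{eq:two} gives $[1-T_{\{0\}}]=[1-T_1T_2]$. This agrees with
Theorem~\ref{thm:K1}, with no commutation assumption on $T_1,T_2$.
\end{example}

\section{Gate complexes and principal submatrices}\label{sec:gate}

Fix $Z\subseteq E$ and abbreviate $\cU=\cU_Z(\M)$. Let $I$ be the set
of pairs $(F,B)$, where $F\ne E$ is a flat containing $Z$ and
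$B\in\cB_Z(\M^F)$. By Lemma~\ref{lem:recession}(b), $\cU$ is the
disjoint union of the sets
\[
 \cU_{F,B}=\{P\mid f(P)=F,\ P|_F=B\},\qquad(F,B)\in I.
\]
Each $\cU_{F,B}$ is a copy of the set of topes of $\M_F$, with the
same separation sets. So $\rho$ restricts to a taut system
$\rho_{F,B}$ on $\M_F$.

If $\rho$ is finite and nonresonant, so is $\rho_{F,B}$, since a face
of a tope of $\M_F$ is also a face of the corresponding tope in
$\cU_{F,B}$. The invariant $\sigma(\zero)$ of $\rho_{F,B}$ is
\[
 \sigma_{F,B}=\beta(M_F)\,[1-T(P,E\setminus F)],\qquad P\in\cU_{F,B}.
\]

\begin{theorem}\label{thm:minors}
Let $\rho$ be a finite nonresonant taut system on an oriented matroid,
and let $Z\subseteq E$. Then $V^{\cU}$ and $(V^{-1})^{\cB_Z(\M)}$ are
invertible, and
\begin{align}
 [V^{\cU}]&=\sum_{(F,B)\in I}\sigma_{F,B}+\sum_{H_Z\ne\zero}\sigma(H),
 \label{eq:unbounded}\\
 [(V^{-1})^{\cB_Z(\M)}]&=\sum_{(F,B)\in I}\sigma_{F,B}
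                        -\sum_{H_Z=\zero}\sigma(H).
 \label{eq:bounded}
\end{align}
\end{theorem}

\subsection{Two differentials}
Choose incidence numbers $[G:H]=\pm1$ for the covering relations
$G\lessdot H$ of the augmented cell complex in (O1). They satisfy
\begin{equation}\label{eq:incidence}
 \sum_{G\lessdot H\lessdot H'}[G:H][H:H']=0
\end{equation}
for all $G,H'$. Define a graded module $C$ by
\[
 C^k=\bigoplus_{\substack{G|_Z=0\\\hgt G=k}}\
     \bigoplus_{\substack{P\in\cU\\P\ge G}}L_P.
\]
Write $(G,P,v)$ for $v\in L_P$ in the summand indexed by $G,P$. We
define the \emph{gate differential} $d$ and the \emph{projection
differential} $\delta$ by
\begin{align*}
 d(G,P,v)&=\sum_{\substack{G\lessdot H\\H|_Z=0}}
   [G:H]\,\bigl(H,\,H\circ P,\,\rho(H\circ P,P)v\bigr),\\
 \delta(G,P,v)&=\sum_{G\lessdot H\le P_Z}[G:H]\,(H,P,v).
\end{align*}
If $H\ne\zero$ vanishes on $Z$, every tope above $H$ lies in $\cU$.
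Thus $d$ is well defined.

For $H\le H'$ we have $H'\circ H\circ P=H'\circ P$, and
\eqref{eq:gate} gives
\[
 \rho(H'\circ P,H\circ P)\rho(H\circ P,P)=\rho(H'\circ P,P).
\]
With \eqref{eq:incidence}, this shows $d^2=0$.

The complex $(C,\delta)$ is the direct sum, over $P\in\cU$, of the
augmented cellular cochain complexes of the closed cells $P_Z$ with
coefficients in $L_P$. These cells are nonempty balls. Hence
$(C,\delta)$ is contractible.

Let $\Phi$ be the endomorphism of $C$ which acts by $V^{\cU}$ on $C^0$
and by $V_G$ on the summand indexed by $G\ne\zero$.

\begin{lemma}\label{lem:chain}
We have $\Phi d=\delta\Phi$.
\end{lemma}
\begin{proof}
Let $G\lessdot H\le Q$. The component of $\Phi d$ from the summand
$(G,P)$ to the summand $(H,Q)$ is
$[G:H]\rho(Q,H\circ P)\rho(H\circ P,P)$. That of $\delta\Phi$ is
$[G:H]\rho(Q,P)$. They agree by \eqref{eq:gate}.
\end{proof}

\subsection{The recession filtration}
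Let $C_{F,B}\subseteq C$ be the sum of the terms with
$P\in\cU_{F,B}$. The differential $\delta$ preserves the
decomposition $C=\bigoplus_IC_{F,B}$. The faces $G$ occurring in
$C_{F,B}$ satisfy $G\le P_Z$, so they are covectors of $\M_F$. Thus
$C_{F,B}$ is the graded module attached to the oriented matroid
$\M_F$, the system $\rho_{F,B}$ and the empty subset of
$E\setminus F$. Heights are the same in $\M$ and $\M_F$, and we use
the same incidence numbers. Let $d_{F,B}$ and $\Phi_{F,B}$ be the
resulting gate differential and comparison map. The projection
differential of $C_{F,B}$ is the restriction of $\delta$.

\begin{lemma}\label{lem:filtration}
The map $d$ is block triangular with respect to inclusion of the flats
$F$. Its diagonal part is $d'=\bigoplus_Id_{F,B}$.
\end{lemma}
\begin{proof}
Let $P\in\cU_{F,B}$, and let $H$ vanish on $Z$. The covector
$H\circ P_Z$ vanishes on $Z$ and is a face of $H\circ P$. Therefore
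\[
 f(H\circ P)\subseteq z(H)\cap F.
\]
If $H$ does not vanish on $F$, this is strictly smaller than $F$. If
$H$ vanishes on $F$, then $H\circ P$ agrees with $P$ on $F$. By
Lemma~\ref{lem:recession}(a), it then lies in $\cU_{F,B}$. The terms
of $d$ of this second kind are exactly the terms of $d_{F,B}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minors}}
For a graded automorphism $A$, put $\chi(A)=\sum_k(-1)^k[A^k]$. This
is additive under composition. If $A$ commutes with the differential
of a bounded contractible complex of finitely generated projective
modules, then
\begin{equation}\label{eq:telescope}
 \chi(A)=0.
\end{equation}
Indeed, the modules $N^k$ of cocycles are finitely generated
projective. The sequences $0\to N^k\to C^k\to N^{k+1}\to0$ make the
sum telescope.

\smallskip
\noindent\emph{Step 1: the diagonal part.}
The components of $\Phi_{F,B}$ are the matrices $V_G$ of the system
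$\rho_{F,B}$, for all covectors $G$ of $\M_F$. By
Theorem~\ref{thm:varchenko} they are invertible. Computing in $\M_F$
and using (O1), we get
\[
 \chi(\Phi_{F,B})=\sum_H\sigma(H)\sum_{\zero\le G\le H}(-1)^{\hgt G}
 =\sigma(\zero)=\sigma_{F,B}.
\]
By Lemma~\ref{lem:chain}, $\Phi'=\bigoplus_I\Phi_{F,B}$ is an
isomorphism from $(C,d')$ to $(C,\delta)$. Hence $d'$ has a
contraction $h$ preserving every $C_{F,B}$.

\smallskip
\noindent\emph{Step 2: removing the off-diagonal part.}
Put $u=hd+d'h$. Then $ud=d'hd=d'u$. By Lemma~\ref{lem:filtration},
$u$ is block triangular with diagonal part $hd'+d'h=1$. So $u$ is
invertible and $\chi(u)=0$. It follows that $\Psi=\Phi'u$ is an
isomorphism from $(C,d)$ to $(C,\delta)$, with
\[
 \chi(\Psi)=\sum_I\sigma_{F,B}.
\]

\smallskip
\noindent\emph{Step 3: comparison with $\Phi$.}
By Lemma~\ref{lem:chain}, $A=\Phi\Psi^{-1}$ commutes with $\delta$. It
is invertible in positive degrees, by Theorem~\ref{thm:varchenko}.
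Since $\delta$ identifies $C^0$ with the kernel of $C^1\to C^2$, it is
invertible in degree zero too. Thus $V^{\cU}$ is invertible, and
\eqref{eq:telescope} gives $\chi(\Phi)=\chi(\Psi)$.

A covector vanishing on $Z$ is a face of $H$ exactly when it is a face
of $H_Z$. Theorem~\ref{thm:varchenko} and (O1) therefore give
\[
 \chi(\Phi)=[V^{\cU}]+\sum_H\sigma(H)\sum_{\zero<G\le H_Z}(-1)^{\hgt G}
 =[V^{\cU}]-\sum_{H_Z\ne\zero}\sigma(H).
\]
This proves \eqref{eq:unbounded}. Finally, $[V]=\sum_H\sigma(H)$, so
\eqref{eq:jacobi} gives \eqref{eq:bounded}. \qed

\subsection{Twisted homology}
Let $\rho$ be a local system on $\cF$. Use the formula for $d$ with
all affine faces $G,H$ and all chambers $P$, and place $G$ in
homological degree $c(G)$. The result is the cellular chain complex of
the Salvetti complex with coefficients in $\rho$ \cite{Salvetti}.
Denote its homology by $H_\bullet(\rho)$.

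\begin{corollary}\label{cor:homology}
Let $\rho$ be any local system on $\cF$, not necessarily finite.
Suppose that $1-T_F$ is invertible for all $F\in\Lfin$ with $M^F$
connected. Then $H_k(\rho)=0$ for $k\ne r$, and
$H_r(\rho)\cong\bigoplus_{P\in\cB}L_P$.
\end{corollary}
\begin{proof}
For every affine face $G$, the matrix $V_G$ is invertible by the
criterion preceding Theorem~\ref{thm:varchenko}. The calculation in
Lemma~\ref{lem:chain} shows that these matrices identify the gate
differential with the projection differential. For the latter, the
summand of $P$ is the cochain complex of the closed cell $P$ relative
to its face $P_{\{0\}}$. It is acyclic if $P$ is unbounded. If $P$ is
bounded, its cohomology is $L_P$, carried by the vertices, for which
$c(G)=r$.
\end{proof}

For arrangements and finite rank complex coefficients, vanishing
theorems of this type are classical, see \cite{CDO}.

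\section{Proof of the determinant formulas}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:K1}]
Extend $\rho$ by zero and take $Z=\{0\}$ in
Theorem~\ref{thm:minors}. The topes of $\cB_Z(\M)$ with $P(0)=+$ are
the bounded chambers, and all others carry the zero module. So the
left side of \eqref{eq:bounded} is $[(V_\rho^{-1})^{\cB}]$.

Let $F\in\Linf$. If $B(0)=-$, then $\sigma_{F,B}=0$. By (O3), there
are $\beta(M^F)$ topes $B\in\cB_Z(\M^F)$ with $B(0)=+$. Each has
$\sigma_{F,B}=\beta(M_F)[1-T_F]$, by Lemma~\ref{lem:conjugate}. Hence
\[
 \sum_I\sigma_{F,B}=\sum_{F\in\Linf}w_F[1-T_F].
\]

Next, $\sigma(H)=0$ unless $H$ is an affine face with zero set
$F\in\Lfin$. In that case $\sigma(H)=\beta(M^F)[1-T_F]$. Such a face
satisfies $H_Z=\zero$ exactly when it is a bounded chamber of
$(\M_F,0)$. By (O3), there are $\beta(M_F)$ of these. Hence
\[
 \sum_{H_Z=\zero}\sigma(H)=\sum_{F\in\Lfin}w_F[1-T_F].
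\]
Substituting both sums into \eqref{eq:bounded} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Consider the nonresonant system $\rho_t$ over $\Lambda[[t]]$. Its
twists are those of $\rho$ multiplied by powers of $t$, so the
conclusion of Lemma~\ref{lem:conjugate} still holds for them. Put
\[
 D_F(t)=\begin{cases}\det(1-t^{2|F|}T_F),&F\in\Lfin,\\
        \det(1-t^{2|E\setminus F|}T_F),&F\in\Linf.\end{cases}
\]
Theorem~\ref{thm:varchenko} gives
\[
 \det V_{\rho_t}=\prod_{F\in\Lfin}D_F(t)^{\beta(M^F)n_F}.
\]
The preceding proof, together with \eqref{eq:jacobi}, gives
\[
 \det\bigl(V_{\rho_t}^{\cF\setminus\cB}\bigr)
 \prod_{F\in\Lfin}D_F(t)^{w_F}
 =\det V_{\rho_t}\prod_{F\in\Linf}D_F(t)^{w_F}.
\]
Both are identities in $\Lambda[t]$, so we may set $t=1$. The first
becomes \eqref{eq:detV}.

Suppose that $\det V_\rho$ is a unit. Since $n_F\ge1$, so is $D_F(1)$
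for every $F\in\Lfin$ with $w_F\ne0$. Jacobi's identity
\[
 \det\bigl((V_\rho^{-1})^{\cB}\bigr)
 =\det\bigl(V_\rho^{\cF\setminus\cB}\bigr)/\det V_\rho
\]
now turns the second identity into \eqref{eq:detB}.
\end{proof}

Corollary~\ref{cor:conjectures} is the case of scalar weights over the
field of rational functions in the $b_i$.

\begin{example}
Let $\M$ be the oriented matroid of the braid arrangement on $n\ge3$
strands, with $x_1=x_2$ as the hyperplane at infinity. The complement
of the complexified affine arrangement is $M_{0,n+1}$, and there are
$(n-2)!$ bounded chambers. Any finite-dimensional representation of
the pure braid group gives a local system $\rho$ on $\cF$.

The flats with $w_F\ne0$ correspond to the subsets
$S\subseteq\{1,\ldots,n\}$ with $2\le|S|\le n-1$, and
\[
 w_S=(|S|-2)!\,(n-1-|S|)!.
\]
Let $\Theta_S$ be the action of a full twist on the strands in $S$,
and $\Theta$ that of the central full twist. The local monodromy is
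$\Theta\Theta_S^{-1}$ if $S\supseteq\{1,2\}$, and $\Theta_S$
otherwise. Whenever $V_\rho$ is invertible, Theorem~\ref{thm:det}
gives
\[
 \det\bigl((V_\rho^{-1})^{\cB}\bigr)
 =\frac{\displaystyle\prod_{S\supseteq\{1,2\}}
          \det(1-\Theta\Theta_S^{-1})^{w_S}}
       {\displaystyle\prod_{S\not\supseteq\{1,2\}}
          \det(1-\Theta_S)^{w_S}}.
\]
This applies to the braiding on any tensor product of
finite-dimensional modules over a quasitriangular Hopf algebra. For
$n=3$ it reduces to Example~\ref{ex:line}.
\end{example}

\end{document}
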